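\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\heat}{(\partial_t-\Delta)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Mean Curvature Flow in Polyhedral Cones]{Contraction to Round Sectors Under the Free Boundary Mean Curvature Flow in Polyhedral Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a strictly convex free boundary hypersurface in a polyhedral cone without obtuse dihedral angles contracts under mean curvature flow to a round sector, at an explicit rate. In an irreducible cone, a condition on the normals can replace convexity. The angle condition is optimal: at an obtuse edge there need not be a classical solution.
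\end{abstract}

\maketitle

\section{Introduction}

Huisken \cite{Hu84} proved that a closed, strictly convex hypersurface of $\R^{n+1}$, $n\ge2$, contracts to a round point under mean curvature flow. The rate of convergence was determined by \v Se\v sum \cite{Se}.

For hypersurfaces meeting a barrier orthogonally, Stahl \cite{St} obtained the analogous theorem when the barrier is a hyperplane or a sphere. For other smooth barriers, Edelen \cite{Ed} proved convexity estimates, Hirsch and Li \cite{HL} treated sufficiently convex surfaces in $\R^3$, and Langford and Zhu \cite{LZ} treated curves.

Much less is known when the barrier has corners. In the stationary case, free boundary minimal hypersurfaces in polyhedral domains were studied by Li \cite{Li}, in connection with Gromov's dihedral rigidity conjecture, and by Edelen and Li \cite{EL}. For the flow, the basic question is: \emph{in which convex polyhedral cones does the theorem of Huisken and Stahl hold?} If every dihedral angle has the form $\pi/k$, the problem reduces to \cite{Hu84} by reflection. We know of no result for other angles when $n\ge 2$. In this paper we answer the question for classical solutions, in all dimensions $n\ge2$.

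Let
\[
\Omega=\{x\in\R^{n+1}: x\cdot\eta_i\le0,\ i=1,\dots,m\}
\]
be a cone with nonempty interior, whose faces $F_i$ have outward unit normals $\eta_i$. We call $\Omega$ \emph{non-obtuse} if $\eta_i\cdot\eta_j\le0$ for $i\ne j$. This is equivalent to all dihedral angles being at most $\pi/2$ \cite{Co}. We call $\Omega$ \emph{irreducible} if it is not an orthogonal product of cones of lower dimension. We set
\[
D=\Omega\cap S^n,\qquad L=\{x: x\cdot\eta_i=0\text{ for all }i\},
\]
and we let $\lambda$ be the smallest Neumann eigenvalue of $D$ which exceeds $n$.

A \emph{free boundary hypersurface} is the boundary $M$, relative to $\Omega$, of a compact domain $K\subset\Omega$, such that $M$ is the intersection with $\Omega$ of a $C^2$ hypersurface whose outward normal $\nu$ satisfies $\nu\cdot\eta_i=0$ on $M\cap F_i$. It is \emph{strictly convex} if $K$ is convex and the second fundamental form $A$ is positive definite. We always assume that $M$ meets every face, since a face which misses $M$ also misses $K$ and can be discarded. A \emph{classical solution} is a family of free boundary hypersurfaces moving by mean curvature which, locally in time, are radial graphs over $D$ about a point of $L$, of class $C^2$ in space and $C^1$ in time up to the boundary.

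\begin{theorem}\label{main}
Let $\Omega\subset\R^{n+1}$, $n\ge2$, be a non-obtuse polyhedral cone, and let $M_0$ be a smooth free boundary hypersurface in $\Omega$. Suppose that either
\begin{enumerate}
\item[(i)] $M_0$ is strictly convex, or
\item[(ii)] $\Omega$ is irreducible, $M_0$ is a radial graph over $D$, and $\nu(M_0)\subset\Omega$.
\end{enumerate}
Then there is a unique maximal classical solution $\{M_t\}_{t\in[0,T)}$ starting from $M_0$, and it satisfies the same hypothesis at every time. We have $T<\infty$, and $M_t$ contracts to a point $p\in L$. For $t$ close to $T$,
\[
\frac{M_t-p}{\sqrt{2n(T-t)}}=\{e^{\psi(z,t)}z:z\in D\},\qquad
\|\psi(\cdot,t)\|_{C^{2,\gamma}(D)}\le C(T-t)^{\frac{\lambda}{2n}-1},
\]
where $\gamma=\gamma(\Omega)>0$. Moreover $\lambda\ge2(n+1)$, so the exponent is at least $1/n$.
\end{theorem}

Near an obtuse edge a polyhedral cone coincides with a wedge. By scaling, the next result therefore shows that Theorem \ref{main}(i) fails in every other convex polyhedral cone.

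\begin{theorem}\label{obtuse}
Let $\Omega\subset\R^{n+1}$, $n\ge 2$, be a wedge of angle $\omega\in(\pi/2,\pi)$. There are smooth, strictly convex free boundary hypersurfaces, arbitrarily $C^2$-close to $D$, from which no classical solution starts.
\end{theorem}

The main difficulty in Theorem \ref{main} is that solutions are not smooth along the edges, so that derivatives of the curvature are not available there. We show that in a non-obtuse cone every homogeneous Neumann harmonic function of degree at most two is a polynomial. This fact is used twice. It gives a $C^{2,\gamma}$ theory, so that the curvature is bounded and the edges, which have zero capacity, can be ignored in the maximum principle. It also shows that the only unstable modes of the shrinking sector come from translations in time and along $L$. These are removed by rescaling about the extinction point.

The elliptic Neumann problem in polyhedra has been studied by expansion in homogeneous solutions in, for instance, \cite{ACH,EL,Li}, and we follow that method. We also use Wang's proof of the Schauder estimates \cite{Wa} and Huisken's monotonicity formula and classification argument \cite{Hu90}. The idea of deducing bounded eccentricity from curvature pinching is due to Andrews \cite{An}, although we need a different proof.

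We remark that (ii) involves no curvature condition. When $\Omega$ is a chamber of an irreducible finite reflection group, it gives a statement about closed hypersurfaces: an invariant radial graph contracts to a round point if $(X\cdot\eta)(\nu\cdot\eta)\ge0$ for every root $\eta$, where $X$ is the position vector. This is a condition of Aleksandrov reflection type; compare \cite{CG}. We do not study weak solutions in cones with an obtuse angle.

\section{Preliminaries}

Except in Section \ref{sec:obtuse}, $\Omega$ is non-obtuse. An \emph{edge} is an intersection of two faces. The edges of $D$ have codimension two, so the logarithmic cutoff gives Lipschitz functions $\zeta_k:D\to[0,1]$, vanishing near the edges, with
\begin{equation}\label{cutoff}
\zeta_k\to1\ \text{ off the edges},\qquad \int_D|\nabla\zeta_k|^2\to0 .
\end{equation}

\subsection{Non-obtuse cones}
We write $x_L$ for the orthogonal projection of $x$ onto $L$, and $\Pi$ for the nearest point projection onto $\Omega$.

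\begin{lemma}\label{cone}
The $\eta_i$ are linearly independent, and the following hold.
\begin{enumerate}
\item[(a)] $(x-x_L)\cdot y\ge0$ for all $x,y\in\Omega$.
\item[(b)] If $\Omega$ is irreducible, then $L=\{0\}$ and there is $c>0$ such that $x\cdot y\ge c|x||y|$ for all $x,y\in\Omega$.
\item[(c)] If $v\cdot\eta_j=0$, then $\Pi(v)\cdot\eta_j=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $v=\sum c_i\eta_i\in\Omega$, and write $v=v_+-v_-$ with $v_+=\sum_{c_i>0}c_i\eta_i$. Then $|v_+|^2=v\cdot v_++v_-\cdot v_+\le0$. Pairing $v_+=0$ with an interior point of $\Omega$ shows that no $c_i$ is positive. The case $v=0$ gives linear independence, and the case $v=x-x_L$ gives (a).

If $\Omega$ is irreducible, then $L=\{0\}$, and the graph joining $i$ to $j$ when $\eta_i\cdot\eta_j<0$ is connected. Let $x=\sum c_i\eta_i\in\Omega\setminus\{0\}$. If $c_j=0$, then $x\cdot\eta_j\le0$ forces $c_i=0$ for every neighbour $i$ of $j$. Hence all $c_i$ are negative, and $x\cdot y>0$ for $y\in\Omega\setminus\{0\}$. Compactness gives (b).

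Finally, $v-\Pi(v)=\sum\mu_i\eta_i$, where $\mu_i\ge0$, and $\mu_i=0$ unless $\Pi(v)\cdot\eta_i=0$. If $\Pi(v)\cdot\eta_j<0$, then $\mu_j=0$, and so $v\cdot\eta_j\le\Pi(v)\cdot\eta_j<0$.
\end{proof}

\subsection{The Gauss map}
On a free boundary hypersurface, $\nu\cdot\eta_i$ vanishes on $M\cap F_i$, and its gradient there is $A\eta_i$. Hence $\eta_i$ is a principal direction along $M\cap F_i$.

\begin{lemma}\label{gauss}
Let $M$ be strictly convex. Then $\nu:M\to D$ is a $C^1$ diffeomorphism taking $M\cap F_i$ onto $D\cap F_i$. The support function $\sigma(\nu)=X\cdot\nu$ belongs to $C^2(D)$ and satisfies
\[
\nabla^2\sigma+\sigma g=A^{-1},\qquad \partial_{\eta_i}\sigma=0\ \text{ on }D\cap F_i .
\]
If $B_\rho(x)\subset K$, then $x_L\in K$ and $(X-x_L)\cdot\nu\ge\rho$ on $M$. In particular, $M$ is a radial graph over $D$ about $x_L$.
\end{lemma}

\begin{proof}
Each tangent plane of $M$ supports $K$ at a single point, so $\nu$ is injective. Let $e\in D$, and maximize $X\cdot e$ over a component of $M$. At a maximum point, the tangential part of $e$ is $e^\top=\sum\mu_i\eta_i$ with $\mu_i\ge0$, where the sum is over the faces through that point. Thus $|e^\top|^2=\sum\mu_i\,e\cdot\eta_i\le0$. Since $A>0$ and the point is a maximum, $\nu=e$ there. It follows that $M$ is connected and $D\subset\nu(M)$. If $e\cdot\eta_j=0$, the same argument applies on $M\cap F_j$, where the sign of $\mu_j$ is irrelevant. It shows that $\nu^{-1}(e)\in F_j$.

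The set $\nu^{-1}(D)$ is closed. It is also open. Indeed, if $y$ belongs to it and $\nu(y)\cdot\eta_j=0$, then $y\in F_j$. Near $y$ we then have $\nu\cdot\eta_j=(\kappa+o(1))X\cdot\eta_j\le0$, where $\kappa=A_y(\eta_j,\eta_j)>0$. Hence $\nu(M)=D$.

The statements about $\sigma$ follow from $\nabla\sigma=X^\top$. Moreover,
\[
K=\{y\in\Omega:y\cdot\nu\le\sigma(\nu)\text{ for all }\nu\in D\}.
\]
By Lemma \ref{cone}(a), $\sigma(\nu)-x_L\cdot\nu\ge\sigma(\nu)-x\cdot\nu\ge\rho$, which proves the remaining claims.
\end{proof}

\subsection{The linear problem}

\begin{lemma}\label{gap}
Let $\Gamma\subset\R^N$, $N\ge 2$, be a non-obtuse cone. Let $U\in C^2(\Gamma\setminus\{0\})$ be harmonic and homogeneous of degree $d\in(0,2]$, with zero normal derivative on the faces. Then $U$ is a polynomial.
\end{lemma}

\begin{proof}
If $N=2$, then $\Gamma$ is a plane, a half-plane or a sector of angle at most $\pi/2$, and the claim follows by separating variables.

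Let $N\ge3$, and let $V$ be the restriction of $D^jU$ to $\Gamma\cap S^{N-1}$, where $j=1$ or $2$. It is bounded, and its Cartesian components satisfy
\[
\Delta V=-\mu V,\qquad \mu=(d-j)(d-j+N-2).
\]
Away from the edges, $U$ extends smoothly across each face by even reflection. Hence $|V|^2$ has zero normal derivative there. With cutoff functions as in \eqref{cutoff}, we obtain
\[
\int\zeta_k^2|\nabla V|^2=\mu\int\zeta_k^2|V|^2-2\int\zeta_k\langle\nabla_{\nabla\zeta_k}V,V\rangle .
\]
By the Cauchy--Schwarz inequality, the left side is bounded and the last term tends to zero. Therefore $\int|\nabla V|^2=\mu\int|V|^2$.

We may assume $U\not\equiv0$. Taking $j=1$ shows that $d\ge1$, and that $DU$ is constant if $d=1$. If $d>1$, taking $j=2$ shows that $d=2$ and that $D^2U$ is constant.
\end{proof}

We write $C^\gamma$ and $C^{2+\gamma}$ for the parabolic H\"older spaces. A symmetric tensor $a$ on $D$ is \emph{adapted} if $\eta_i$ is an eigenvector of $a$ along $D\cap F_i$, for each $i$.

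\begin{proposition}\label{schauder}
There is $\gamma=\gamma(\Omega)\in(0,1)$ with the following property. Let $P=a^{ij}\nabla_i\nabla_j+b\cdot\nabla+c$ be uniformly elliptic, with coefficients in $C^\gamma(D\times[0,1])$ and $a$ adapted. Let $f\in C^\gamma$, and let $w_0\in C^{2,\gamma}(D)$ satisfy the Neumann condition. Then the Neumann problem $w_t-Pw=f$, $w(\cdot,0)=w_0$, has a solution in $C^{2+\gamma}$, and
\begin{align}
\|w\|_{C^{2+\gamma}(D\times[0,1])}&\le C\big(\|f\|_{C^\gamma}+\|w_0\|_{C^{2,\gamma}}\big),\label{global}\\
\|w\|_{C^{2+\gamma}(D\times[\frac12,1])}&\le C\big(\|f\|_{C^\gamma}+\|w\|_{L^2(D\times[0,1])}\big).\label{interior}
\end{align}
Classical solutions are unique, even if the coefficients are only bounded.
\end{proposition}

\begin{proof}
For a non-obtuse cone $\Gamma$ and $x\in\Gamma$, put $Q_\rho=(B_\rho(x)\cap\Gamma)\times(t-\rho^2,t]$. All solutions below satisfy the Neumann condition on $\partial\Gamma$ in the weak sense. We call $\Gamma$ \emph{$\beta$-regular} if, for all centres and radii, the scale invariant $C^{2+\beta}$ norm on $Q_{\rho/2}$ of a solution of the heat equation on $Q_\rho$ is at most a fixed multiple of its supremum norm.

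\emph{Step 1. If $\Gamma$ is $\beta$-regular and $\gamma<\beta$, then bounded solutions of $w_t-\Delta w=f\in C^\gamma$ satisfy local $C^{2+\gamma}$ estimates.}

We follow \cite{Wa}. Fix a centre. Let $w_k$ solve the equation on $Q_{2^{-k}}$ with $f$ replaced by its value at the centre, and with $w_k=w$ on the part of the parabolic boundary not in $\partial\Gamma$. The maximum principle gives $|w-w_k|\le C2^{-k(2+\gamma)}$.

The differences $w_{j+1}-w_j$ solve the heat equation. By $\beta$-regularity, their parabolic Taylor polynomials of order two at the centre form a convergent series. For $j<k$, the Taylor remainder of $w_{j+1}-w_j$ on $Q_{2^{-k-1}}$ is at most $C2^{j(\beta-\gamma)}2^{-k(2+\beta)}$. Summing, we find a polynomial $q$ of parabolic degree two with $|w-q|\le C\rho^{2+\gamma}$ on $Q_\rho$. Since this holds at every centre and $\Gamma$ is convex, the claim follows.

The same proof applies to $\Delta w=f$, assuming only the estimate for harmonic functions. It also applies up to an initial time at which $w=0$, because the differences $w_{j+1}-w_j$ then extend by zero to earlier times.

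\emph{Step 2. Every non-obtuse cone is $\beta$-regular for some $\beta>0$.}

We use induction on the number $m$ of faces. The case $m\le1$ follows by reflection. For $m\ge 2$, write $\Gamma=\Gamma'\times\R^l$, where $\Gamma'\subset\R^m$ contains no line. Away from its vertex, $\Gamma'$ agrees locally with cones having fewer faces, so harmonic functions satisfy $C^{2,\beta}$ estimates there.

Expand a harmonic function $w$ on $B_1\cap\Gamma'$ in homogeneous harmonic functions, using the Neumann eigenfunctions of $\Gamma'\cap S^{m-1}$. By Lemma \ref{gap}, the terms of degree at most two add up to a polynomial $q$. If $d_*>2$ is the next degree, then the mean square of $w-q$ on $B_\rho\cap\Gamma'$ is at most $C\rho^{2d_*}\sup w^2$. Decrease $\beta$ so that $\beta\le d_*-2$. The estimates on dyadic annuli then bound $w$ in $C^{2,\beta}(B_{1/2}\cap\Gamma')$. The estimate for a unit ball with any other centre follows by covering if the centre lies in a bounded region. It follows from the induction hypothesis if the centre is far from the vertex, since the ball then misses a face. By Step 1, $C^{2,\gamma}$ estimates hold for the Poisson equation on $\Gamma'$.

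Now let $w(x',y,t)$ solve the heat equation on $\Gamma'\times\R^l$. By the energy inequality for difference quotients, each derivative $v$ of $w$ with respect to $(y,t)$ is also a solution. It is locally bounded and H\"older continuous by the De Giorgi--Nash theorem, which applies after a bi-Lipschitz flattening of the boundary and even reflection. Since $\Delta_{x'}v=v_t-\Delta_yv$, each such $v$ is locally bounded in $C^{2,\gamma}$ as a function of $x'$, for some $\gamma>0$. This completes the induction.

\emph{Step 3. Variable coefficients on $D$.}

Stereographic projection from $-z$ maps a neighbourhood of $z\in D$ conformally onto a neighbourhood of the vertex of the tangent cone $T_zD$. It therefore preserves the Neumann condition. These cones are non-obtuse, and there are finitely many of them up to isometry, so a single $\gamma$ serves for all.

Since $a$ is adapted, each normal of $T_zD$ is an eigenvector of $a(z,t)$. The linear map $a(z,t)^{-1/2}$ thus preserves both the cone and the Neumann condition, and it transforms the frozen operator into the heat operator. Cutoff functions which are radial about $z$ also preserve the Neumann condition. For every small $\rho$, we can cover $D$ with bounded overlap by balls of radius comparable to $\rho$ whose doubles meet only the faces through their centres. To do so, cover the strata in order of increasing dimension.

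With these facts and Steps 1 and 2, the usual freezing of coefficients and construction of a parametrix \cite[Chapter IV]{LSU} apply to $w-w_0$. They give existence and \eqref{global}. A cutoff in time and interpolation give \eqref{interior}.

For uniqueness, let $w$ be a solution with zero data, and let $e$ be a unit vector in the interior of $\Omega$. For large $\Lambda$, the function $v=w+\varepsilon e^{\Lambda t}(2-z\cdot e)$ is a strict supersolution with $\partial_{\eta_i}v>0$ on the faces. At a boundary minimum, $\nabla v=-\sum\mu_i\eta_i$ with $\mu_i\ge0$, so $|\nabla v|^2\le0$. This contradicts $\partial_{\eta_i}v>0$. Hence $v$ has no first zero, and $w\ge0$. Likewise $w\le 0$.
\end{proof}

\subsection{Linear stability}\label{sec:linear}
A family of radial graphs $\{o+e^{\varphi(z,t)}z:z\in D\}$, with $o\in L$, is a solution if and only if
\begin{equation}\label{radial}
\varphi_t=e^{-2\varphi}\big(a^{ij}\nabla_i\nabla_j\varphi-n\big),\qquad
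a=g-\frac{\nabla\varphi\otimes\nabla\varphi}{1+|\nabla\varphi|^2},
\end{equation}
and $\partial_{\eta_i}\varphi=0$ on $D\cap F_i$. The boundary condition makes $a$ adapted. Put
\[
R=\sqrt{2n(T-t)},\qquad \tau=-\frac1{2n}\log(T-t),\qquad \psi=\varphi-\log R .
\]
Then
\begin{equation}\label{rescaled}
\psi_\tau=e^{-2\psi}\big(a^{ij}\nabla_i\nabla_j\psi-n\big)+n=(\Delta+2n)\psi+O\big(\|\psi\|_{C^2}^2\big).
\end{equation}

A Neumann eigenfunction of $D$ with eigenvalue $d(d+n-1)$ extends to a harmonic function on $\Omega$ which is homogeneous of degree $d$. This extension is $C^2$ by Step 2 above. By Lemma \ref{gap}, the only eigenfunctions with eigenvalue below $2(n+1)$ are the constants, with eigenvalue $0$, and the functions $z\cdot e$ for $e\in L$, with eigenvalue $n$. They correspond to translations in time and along $L$. In particular,
\begin{equation}\label{lambda}
\lambda\ge2(n+1).
\end{equation}

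\section{Evolution equations}

In both cases of Theorem \ref{main}, $M_0$ is a radial graph. Equation \eqref{radial} is quasilinear, so Proposition \ref{schauder} and the contraction mapping principle give a $C^{2+\gamma}$ solution, for a time depending only on the $C^{2,\gamma}$ norm of the data. It is unique among classical solutions. Let $\{M_t\}_{t\in[0,T)}$ be its maximal extension, and let $K_t$ be the enclosed domains.

We will use the following consequence of \eqref{interior}:
\begin{equation}\label{reg}
\begin{gathered}
\text{upper bounds for $|A|$, $|X-o|$ and $\big((X-o)\cdot\nu\big)^{-1}$ on a time interval}\\
\text{give a $C^{2+\gamma}$ bound for $\varphi$ away from its initial time.}
\end{gathered}
\end{equation}
Indeed, such bounds control $\|\varphi\|_{C^2(D)}$ and $|\varphi_t|$. By interpolation, they control the $C^\gamma$ norm of the coefficients in \eqref{radial}.

For $t>0$ and away from the edges, the flow extends smoothly across each face by reflection. Every $C^1$ scalar quantity which is invariant under these reflections therefore satisfies the Neumann condition. With $\partial_t$ the normal time derivative, $A$ the Weingarten map and $u=(X-o)\cdot\nu$, we have the standard equations
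\begin{equation}\label{evol}
\begin{aligned}
\heat|X-o|^2&=-2n, &\qquad \heat\nu&=|A|^2\nu,\\
\heat u&=|A|^2u-2H, & \heat A&=|A|^2A .
\end{aligned}
\end{equation}

\subsection{The maximum principle}

\begin{lemma}\label{mp}
Let $f$ be continuous on the flow for $t\in[t_0,t_1]\subset[0,T)$. Off the edges and for $t>t_0$, suppose that $f$ is $C^1$ with locally Lipschitz gradient, satisfies the Neumann condition, and satisfies
\[
\heat f\le\Lambda(|\nabla f|+f)\quad\text{almost everywhere on }\{f>0\}.
\]
If $f\le0$ at $t_0$, then $f\le0$ on $[t_0,t_1]$.
\end{lemma}

\begin{proof}
After subdividing the interval, we may use a single radial parametrization and regard $\zeta_k$ as a function on $M_t$. Then $|\partial_t\zeta_k|\le C|\nabla\zeta_k|$. Integration by parts produces no boundary terms. Since $f$ is bounded, Young's inequality gives
\[
\frac{d}{dt}\int\zeta_k^2f_+^2\le C\int\zeta_k^2f_+^2+C\int\big(|\nabla\zeta_k|^2+|\nabla\zeta_k|\big).
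\]
Apply Gronwall's inequality and let $k\to\infty$.
\end{proof}

\subsection{Preserved conditions}
Parts (b) and (c) below use the distance to an invariant convex set, as in \cite{Ha}.

\begin{lemma}\label{preserved}
The following hold along the flow.
\begin{enumerate}
\item[(a)] For $o\in L$, the maximum of $|X-o|^2+2nt$ is nonincreasing and its minimum is nondecreasing.
\item[(b)] The condition $\nu(M_t)\subset\Omega$ is preserved.
\item[(c)] If $A\ge\varepsilon Hg$ and $H\ge H_0>0$ on $M_0$, where $0<\varepsilon<1/n$, then the same holds on $M_t$. The $K_t$ are then convex and decreasing.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{evol} and Lemma \ref{mp}.

For (b), let $f=\dist(\nu,\Omega)^2$. The squared distance to a closed convex cone is convex, $C^{1,1}$ and homogeneous of degree two. Hence $\heat f\le2|A|^2f$. On $F_j$ we have $\nu\cdot\eta_j=0$ and $\partial_{\eta_j}\nu=A(\eta_j,\eta_j)\eta_j$. By Lemma \ref{cone}(c),
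\[
\partial_{\eta_j}f=2A(\eta_j,\eta_j)\,(\nu-\Pi(\nu))\cdot\eta_j=0 .
\]
Lemma \ref{mp} now applies.

For (c), let $f$ be the squared distance from $A-\varepsilon Hg$ to the cone of nonnegative symmetric tensors. Again $\heat f\le2|A|^2f$, and $f$ is invariant under reflections. Thus $A\ge\varepsilon Hg$ is preserved. Taking the trace gives $H\ge0$. Then $\heat(H_0-H)\le0$, so $H\ge H_0$. Finally, $K_t$ is compact, connected and locally convex, and is therefore convex.
\end{proof}

The next estimate is of the type introduced by Tso \cite{Ts} and by Ecker and Huisken \cite{EH}.

\begin{lemma}\label{curv}
Let $o\in L$, and suppose that $u=(X-o)\cdot\nu\ge2\rho>0$ on $[0,t_1]$. Then, on $[0,t_1]$,
\[
|A|\le u\,\max\Big\{\rho^{-1}\max_{M_0}|A|,\ 2\sqrt n\,\rho^{-2}\Big\}.
\]
\end{lemma}

\begin{proof}
Let $y=u-\rho\ge\rho$ and $Q=|A|^2/y^2$. By \eqref{evol},
\[
\heat Q\le2\nabla\log y\cdot\nabla Q-\frac{2Q}{y}\big(\rho|A|^2-2H\big).
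\]
The drift is bounded, since $|\nabla u|\le|A||X-o|$. Where $Q>4n\rho^{-4}$, we have $\rho|A|>2\sqrt n$, and hence $\rho|A|^2\ge2H$. Lemma \ref{mp} gives $Q\le\max\{\max_{M_0}Q,\,4n\rho^{-4}\}$.
\end{proof}

\section{Convergence to the round sector}

Let $d(t)=\diam K_t$. From now on, the positive constants $c$ and $C$ may depend on $\Omega$ and $M_0$.

\begin{lemma}\label{inner}
For each $t_1<T$ there is $o\in L\cap K_{t_1}$ such that $(X-o)\cdot\nu\ge c\,d(t_1)$ on $M_t$ for all $t\le t_1$.
\end{lemma}

\begin{proof}
In case (ii), take $o=0$. Lemmas \ref{preserved}(b) and \ref{cone}(b) give $X\cdot\nu\ge c|X|$. This bounds $|\nabla\varphi|$, so $\min|X|\ge c\max|X|$ at each time. The claim follows because $\max|X|$ is nonincreasing.

In case (i), we work at time $t_1$ and write $K=K_{t_1}$, $M=M_{t_1}$ and $d=d(t_1)$. By Lemma \ref{gauss}, we may translate along $L$ so that $0\in K$. There is $x\in K$ with $|x|\ge d/2$. We have $\sigma(\nu)\ge(x\cdot\nu)_+$ and $x/|x|\in D$. Let $S=\tr A^{-1}=\Delta\sigma+n\sigma$. The Neumann condition gives
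\[
\int_DS=n\int_D\sigma\ge c\,d .
\]

Let $w$ be the width of $K$ in a direction $e$, and put $\vartheta(\nu)=|\nu-(\nu\cdot e)e|$. For each unit vector $e'\perp e$, the integral $\int_M|\nu\cdot e'|$ is at most twice the volume of the projection of $K$ along $e'$. It is therefore at most $2wd^{n-1}$. The pinching in Lemma \ref{preserved}(c) gives $S^n\le C\det A^{-1}$. Hence
\[
\int_D\vartheta S^n\le C\int_M\vartheta(\nu)\le Cwd^{n-1}.
\]
Since $n\ge2$, the function $\vartheta^{-1/(n-1)}$ is integrable on $S^n$. By H\"older's inequality,
\[
(c\,d)^n\le\Big(\int_DS\Big)^n\le\Big(\int_D\vartheta S^n\Big)\Big(\int_D\vartheta^{-\frac1{n-1}}\Big)^{n-1}\le Cwd^{n-1}.
\]
Thus every width of $K$ is at least $c\,d$, and so $K$ contains a ball $B_{c\,d}(x')$, for a smaller $c$. By Lemma \ref{gauss}, the point $o=x'_L$ has the required property at time $t_1$. It also has this property at earlier times, when the support function is larger.
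\end{proof}

\begin{lemma}\label{typeI}
We have $T<\infty$, and there is $p\in L$ such that
\[
c\sqrt{T-t}\le d(t)\le C\sqrt{T-t},\qquad |X-p|\le C\sqrt{T-t},\qquad |A|\le\frac{C}{\sqrt{T-t}} .
\]
\end{lemma}

\begin{proof}
Lemma \ref{preserved}(a) gives $T<\infty$. Lemmas \ref{curv} and \ref{inner} give $|A|\le C/d(t)$.

The function $d$ is nonincreasing in case (i), and is comparable to the nonincreasing function $\max|X|$ in case (ii). If it does not tend to zero, it is therefore bounded below. Taking a limit of the points in Lemma \ref{inner} as $t_1\to T$, we then find $o\in L$ with $(X-o)\cdot\nu\ge c$ on $[0,T)$. By \eqref{reg}, the solution extends beyond $T$. This contradiction shows that $d(t)\to0$.

Let $o$ be given by Lemma \ref{inner} at time $t$. For $t\le s<T$, Lemma \ref{preserved}(a) gives
\[
c^2d(t)^2-2n(s-t)\le|X-o|^2\le d(t)^2-2n(s-t)\quad\text{on }M_s .
\]
The upper bound shows that $2n(T-t)\le d(t)^2$, and that $M_s$ converges to a point $p$ with $|p-o|\le d(t)$. In particular, $p\in L$. As long as the lower bound is positive, $K_s$ contains the corresponding sector about $o$. Since $d(s)\to0$, this forces $c^2d(t)^2\le2n(T-t)$.
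\end{proof}

We translate along $L$ so that $p=0$, and put $\tilde M_\tau=R^{-1}M_t$, with $R$ and $\tau$ as in Section \ref{sec:linear}.

\begin{lemma}\label{round}
For large $\tau$, $\tilde M_\tau$ is a radial graph about the origin. The corresponding solution $\psi$ of \eqref{rescaled} tends to zero in $C^2(D)$.
\end{lemma}

\begin{proof}
The normal velocity of $\tilde M_\tau$ is $nX\cdot\nu-H$. Its boundary moves within the faces and its conormal is $\eta_i$. The first variation therefore has no boundary term, and we obtain the monotonicity formula \cite{Hu90}
\[
\frac{d}{d\tau}\int_{\tilde M_\tau}e^{-n|X|^2/2}=-\int_{\tilde M_\tau}(H-nX\cdot\nu)^2e^{-n|X|^2/2}.
\]

Let $\tau_j\to\infty$. By Lemmas \ref{inner} and \ref{typeI} and by \eqref{reg}, the hypersurfaces $\tilde M_\tau$ with $|\tau-\tau_j|\le1$ are radial graphs about points of $L$, with uniform $C^{2+\gamma}$ bounds. A subsequence of $\tilde M_{\tau_j}$ thus converges in $C^2$ to a free boundary radial graph $\Sigma$ satisfying
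\[
H=nX\cdot\nu,\qquad\text{and hence}\qquad\nabla H=nAX^\top .
\]
Off the edges, $\Sigma$ is smooth and extends across the faces by reflection. It suffices to show that $\Sigma=D$.

Let $x_0$ be a point of $\Sigma$ farthest from the origin. At $x_0$, the vector $X^\top$ is a combination of the normals of the faces through $x_0$, and it is orthogonal to each of them. So $X^\top=0$ at $x_0$, and $H(x_0)\ne0$.

We claim that $H>0$ on $\Sigma$. In case (ii), this follows from $X\cdot\nu\ge c|X|>0$. In case (i), $A\ge0$ gives $|\nabla H|\le n|X|H$. Since $\Sigma$ is connected and $H(x_0)\neq0$, it follows that $H$ has no zero.

Simons' identity gives $(\Delta-nX\cdot\nabla)A=(n-|A|^2)A$, and $H$ satisfies the same equation. Therefore
\[
\operatorname{div}\big(W\nabla(A/H)\big)=0,\qquad W=H^2e^{-n|X|^2/2}.
\]
We pair this equation with $\zeta_k^2A/H$. Since $|A/H|^2$ is bounded and satisfies the Neumann condition,
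\[
\int_\Sigma W\zeta_k^2|\nabla(A/H)|^2\le4\int_\Sigma W|A/H|^2|\nabla\zeta_k|^2\to0 .
\]
Hence $A/H$ is parallel, and its eigenvalues are constant.

At $x_0$, the second order condition gives $A(v,v)\ge|v|^2/|x_0|$ for $v$ in the tangent cone of $\Sigma$. Let $E$ be the orthogonal projection onto the sum of the eigenspaces of $A$ with nonpositive eigenvalues. The normals of the tangent cone are eigenvectors of $A$, so $E$ maps each of them to itself or to zero. Consequently $E$ maps the tangent cone into itself, and so it vanishes on that cone. As the cone has nonempty interior, $E=0$. Thus $A>0$ at $x_0$, and hence everywhere.

Now $H\nabla_kA_{ij}=A_{ij}\nabla_kH$ is symmetric in all its indices by the Codazzi equation. Since $A>0$ and $n\ge2$, this forces $\nabla H=0$. Then $X^\top=0$, so $|X|$ is constant. Finally, $H=nX\cdot\nu$ gives $|X|=1$.
\end{proof}

\section{\texorpdfstring{$L^2$}{L2} decay}

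\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{lambda} and Lemmas \ref{preserved}, \ref{typeI} and \ref{round}, only the rate remains to be proved. Put $\mu=\lambda-2n\ge2$ and
\[
N(\tau)=\sup_{s\ge\tau}\|\psi(\cdot,s)\|_{L^2(D)} .
\]
Then $N(\tau)\to0$. We may regard \eqref{rescaled} as a homogeneous linear equation for $\psi$, with adapted principal part and with coefficients bounded in $C^\gamma$. By \eqref{interior},
\begin{equation}\label{smoothing}
\|\psi(\cdot,\tau)\|_{C^{2,\gamma}}\le CN(\tau-1).
\end{equation}
The error term in \eqref{rescaled} is therefore at most $CN(\tau-1)^2$.

Write $\psi=\psi_++\psi_-$, where $\psi_+$ is the projection onto the eigenfunctions with eigenvalue $0$ or $n$. Each coefficient $b$ of $\psi_+$ satisfies $b'=kb+O(N(\tau-1)^2)$, with $k=2n$ or $k=n$. Since $b$ is bounded, integrating from infinity gives
\begin{equation}\label{unstable}
\|\psi_+(\cdot,\tau)\|_{L^2}\le CN(\tau-1)^2 .
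\end{equation}
For the remaining part, Duhamel's formula gives
\begin{equation}\label{stable}
\|\psi_-(\cdot,\tau+h)\|_{L^2}\le e^{-\mu h}N(\tau)+C\int_\tau^{\tau+h}e^{-\mu(\tau+h-s)}N(s-1)^2\,ds .
\end{equation}

Taking the supremum over $h\ge4$, we obtain
\[
N(\tau+4)\le\big(e^{-4\mu}+CN(\tau-1)\big)N(\tau-1).
\]
Since $N\to0$, iteration gives $N(\tau)\le Ce^{-3\mu\tau/4}$. Substituting this into \eqref{unstable} and \eqref{stable} improves it to $N(\tau)\le Ce^{-\mu\tau}$. The theorem now follows from \eqref{smoothing}, because $e^{-\mu\tau}=(T-t)^{\lambda/(2n)-1}$.
\end{proof}

\section{Obtuse angles}\label{sec:obtuse}

\begin{proof}[Proof of Theorem \ref{obtuse}]
Let $(r,\theta)$ be polar coordinates in the $(x_1,x_2)$-plane, so that $\Omega=\{|\theta|\le\omega/2\}$. Let $\iota$ be the reflection $\theta\mapsto-\theta$, and let $D^+=D\cap\{0<\theta<\omega/2\}$. Choose a smooth function $\varphi_0\ge0$, not identically zero, with compact support in $D^+$. If $\varphi_0$ is small in $C^2$, its radial graph is a strictly convex free boundary hypersurface.

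Suppose that a classical solution starts from it. On some interval $[0,\delta]$, it is given by a solution $\varphi$ of \eqref{radial}. The function $w=\varphi-\varphi\circ\iota$ satisfies
\[
w_t=Pw:=e^{-2\varphi}a^{ij}\nabla_i\nabla_jw+b\cdot\nabla w+cw\quad\text{in }D^+,
\]
with $b$ and $c$ bounded. It vanishes on $\{\theta=0\}$, it satisfies the Neumann condition on $\{\theta=\omega/2\}$, and it equals $\varphi_0$ initially.

On the edge $\{r=0\}$, the gradient $\nabla\varphi$ is orthogonal to both normals, and hence to the $(x_1,x_2)$-plane. Thus $a$ is the identity on that plane along the edge, and $w$ and $\nabla w$ vanish there. Since $w$ is $C^2$,
\begin{equation}\label{upper}
w\le Cr^2 .
\end{equation}

Let $k=\pi/\omega<2$, and fix $\beta\in(k,2)$. Put $s=\sin k\theta$ and $G(\theta)=s+\varepsilon s^2$. Then $G(0)=0$ and $G'(\omega/2)=0$. For small $\varepsilon>0$,
\[
G''+\beta^2G=(\beta^2-k^2)s+\varepsilon\big(2k^2-(4k^2-\beta^2)s^2\big)\ge2\varepsilon k^2 .
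\]
The function $V=r^\beta G(\theta)-(\delta-t)$ satisfies, as $r\to0$,
\[
V_t-PV=-e^{-2\varphi}r^{\beta-2}(G''+\beta^2G)+O(1).
\]
Since $\beta<2$, we can choose $r_0>0$ so that $V$ is a subsolution on $D^+\cap\{r<r_0\}$, and $V\le0$ there at $t=\delta/2$. Moreover, $V\le0$ on $\{\theta=0\}$, and $V$ satisfies the Neumann condition on $\{\theta=\omega/2\}$.

The maximum principle gives $w\ge0$ on $D^+$. By the strong maximum principle and Hopf's lemma, there is $c_0>0$ such that $w\ge c_0V$ on $\{r=r_0\}$ for $\delta/2\le t\le\delta$. The comparison principle now gives
\[
w(\cdot,\delta)\ge c_0r^\beta G(\theta)\quad\text{for }r<r_0 .
\]
This contradicts \eqref{upper}.
\end{proof}

\end{document}
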